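# A $k^{O(k^2)}(n+m)^{1+o(1)}$-time Algorithm for Bounded Edit Distance of Ordered Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

An *ordered graph* is a sequence of labeled vertices joined by arbitrary labeled arcs. The edit distance of ordered graphs generalizes string and tree edit distance. It includes the *longest arc-preserving common subsequence* problem, which is used to compare RNA molecules with pseudoknots, and it is NP-hard.

Given an upper bound $k$ on the distance, fixed-parameter algorithms have been known in two special cases: when the arcs are nested (Alber, Gramm, Guo, Niedermeier; TCS'04), and when vertices are deleted from only one input (Marx and Schlotter; WG'10). For the general problem, we know of nothing faster than $n^{O(k)}$ time. In this paper, we prove that the general problem is fixed-parameter tractable. Our algorithm is deterministic, supports weighted edits, and takes $k^{O(k^2)}(n+m)^{1+o(1)}$ time on graphs with $n$ vertices and $m$ arcs.

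## 1 Introduction

Many sequences come with links between distant positions, such as base pairs in an RNA molecule or contacts in a folded protein [GIP99]. If the links are nested, the sequence is essentially a tree, and two such objects can be compared using tree edit distance [Tai79]. Pseudoknots and protein contacts produce crossing links. To handle them, Evans [Eva99] introduced *arc-annotated sequences* and the *longest arc-preserving common subsequence* (LAPCS) problem. The task is to delete as few characters as possible from two sequences so that the remaining characters, and the arcs between them, coincide.

LAPCS is NP-hard [Eva99], even for nested arcs [LCJW02]. With unrestricted arcs, it contains permutation pattern matching [BBL98]. It also contains Clique, so the length of the common subsequence is not a useful parameter. For similar inputs, the natural parameter is the number $k$ of edits.

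This regime is well studied for polynomial-time edit distances. Strings admit an $O(n+k^2)$-time algorithm [Mye86, LV88]. Das, Gilbert, Hajiaghayi, Kociumaka, Saha, and Saleh [DGH+22] obtained $\tilde O(n+\mathrm{poly}(k))$ time for trees. Their result was later extended to weighted edits [DGH+23] and improved to $O(n+k^6\log k)$ [KS25].

Much less is known for LAPCS. Alber, Gramm, Guo, and Niedermeier [AGGN04] solve it in $O(3.31^k n)$ time if the arcs of both sequences are nested. Marx and Schlotter [MS10] allow arbitrary arcs and give a linear-time fixed-parameter algorithm, provided that characters are deleted from only one sequence. These works leave open whether the problem is fixed-parameter tractable with arbitrary arcs and edits on both sides. To the best of our knowledge, this question has remained unresolved. We show that the answer is yes.

Our starting point is the main idea of [DGH+22]. Two cheap alignments can disagree on a long stretch only if that stretch is periodic, and an optimal alignment can be rearranged inside a periodic stretch. In a tree, a periodic structure occupies one stretch (horizontal periodicity) or two coupled stretches (vertical periodicity). With crossing arcs, any number of stretches can be coupled, and their contents need not repeat in any simple way. We therefore do not shorten periodic stretches. We use them to *slide* the edits of an optimal alignment, and we locate the edits that cannot slide using 2-SAT.

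Some other ingredients also have precedents. Refining a partition of the input by branching is used in [MS10]. Guessing lengths up to a factor of two and separating unknown breakpoints by known pieces is used by Bulteau and Komusiewicz [BK14]. Encoding integer thresholds in 2-SAT is classical [HMNT93], and related constraint problems appear in [KMM+21].

### Our Result

An alignment of ordered graphs $A$ and $B$ pairs up some of their vertices in an order-preserving way and deletes the others. It pays for deleted vertices and for every vertex label or arc on which the graphs disagree. A weight function $w$ sets the prices. Each price is zero or at least one, and the arcs of deleted vertices may be free or charged (see Section 3). We write $\mathsf{ed}^w(A,B)$ for the minimum cost of an alignment. We write $\mathsf{ed}^w_{\le k}(A,B)$ for this value if it is at most $k$, and for $\infty$ otherwise.

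**Theorem 1.1.** *There is a deterministic algorithm that, given ordered graphs $A,B$ with $n$ vertices and $m$ arcs in total, a weight function $w$, and an integer $k\ge 2$, computes $\mathsf{ed}^w_{\le k}(A,B)$ in time*
$$k^{O(k^2)}\,(n+m)\log^{O(k)} n\;\le\;k^{O(k^2)}\,(n+m)\,2^{(\log\log n)^2}.$$

**Corollary 1.2.** *The following problems are fixed-parameter tractable with respect to $k$:*

1. *LAPCS with arbitrary arcs and at most $k$ deletions in total;*
2. *deleting at most $k$ entries from two permutations so that they become order-isomorphic;*
3. *deleting at most $k$ rows and columns from two arrays so that they become equal.*

Unless P = NP, the dependence on $k$ in Theorem 1.1 cannot be polynomial.

## 2 Technical Overview

An alignment of cost at most $k$ has $K\le 2k$ columns that take part in an edit. We guess their types, so only their positions remain unknown. Among the optimal alignments, we aim at a *canonical* one, which has the fewest such columns and places them as far left as possible.

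**Drafts.** We keep the unknown positions in groups. Each group has its own interval, called its *territory*, and a guessed approximate diameter. A *draft* chooses a location for each group, cuts a hole of that diameter around it, and aligns everything else without edits. Every position of a territory has only two ways of being aligned, depending on whether it precedes or follows the hole. Hence, the error-free drafts are the solutions of a 2-SAT formula (Section 4). Drafts ignore what happens inside the holes, so an error-free draft need not extend to a cheap alignment.

**Periodicity.** Following one error-free draft from $A$ to $B$ and another one back to $A$ gives a partial automorphism of $A$. It translates each stretch on which the drafts disagree, and it preserves the arcs between all these stretches simultaneously (Section 5).

For example, let $A$ consist of $p+1$ nested arcs and $B$ of $p$ nested arcs. An optimal alignment deletes both ends of any one arc, so the two deletions can slide, but only in opposite directions. If the arcs instead cross pairwise, the deletions can slide only in the same direction.

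**Sliding.** Suppose that the groups of the canonical alignment lie well between the holes of other drafts, in consistently chosen directions. We show that all groups can then be translated together at no cost, even though we do not know their contents. This either moves the alignment to the left or removes edits, so it is impossible (Section 6).

**Localization.** The consistent choices of directions are the solutions of a linear system over $\mathbb F_2$. The system has no solution, so it contains a contradiction of size $O(K)$. We guess this contradiction and use 2-SAT to find a draft that exhibits it. That draft must place some group almost correctly (Section 7). This lets us split the group or fix its position, and $2K-1$ such steps determine the alignment (Section 8).

## 3 Preliminaries

We write $[i..j]$ and $[i..j)$ for intervals of integers.

### 3.1 Ordered Graphs and Alignments

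Let $\Sigma$ be an integer alphabet containing a *blank* symbol $\square$, and let $\bot\notin\Sigma$.

**Definition 3.1 (Ordered graph).** An *ordered graph* on vertices $[0..n_A)$ is a symmetric $n_A\times n_A$ matrix $A$ over $\Sigma$ with no blanks on the diagonal. The entry $A[i,i]$ is the label of vertex $i$. A non-blank entry off the diagonal is an *arc*. The graph is given by the list of its non-blank entries.

We set $A[i,i']=\bot$ if $i=\bot$ or $i'=\bot$. If $i,i'$ are integers and one of them is out of range, we set $A[i,i']=\square$.

A *weight function* is a map $w:(\Sigma\cup\{\bot\})^2\to\{0\}\cup[1,\infty]$, evaluated in constant time, such that:

- **(W1)** for $a,b\in\Sigma$, we have $w(a,b)=0$ if and only if $a=b$;
- **(W2)** $w(\square,\bot)=w(\bot,\square)=w(\bot,\bot)=0$;
- **(W3)** $w(a,\bot)\ge1$ and $w(\bot,a)\ge 1$ for every vertex label $a$.

We assume that weights can be added and compared in constant time.

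**Definition 3.2 (Alignment).** A *column* is a pair $(i,j)$, $(i,\bot)$, or $(\bot,j)$ with integers $i,j$. We say that it has *type* $\mathtt M$, $\mathtt D$, or $\mathtt I$, respectively. An *alignment* of $A$ and $B$ is a sequence of columns $e_0,\dots,e_{N-1}$ whose integer first components list the vertices of $A$ in order and whose integer second components list the vertices of $B$ in order. For columns $e=(i,j)$ and $e'=(i',j')$ of any types, let
$$w(e,e')=w\big(A[i,i'],\,B[j,j']\big).$$
The *cost* of the alignment is $\sum_{t\le t'}w(e_t,e_{t'})$.

We call $t$ the *position* of $e_t$. For an integer $d$, the column $e+d$ is obtained by adding $d$ to each integer component of $e$.

A column of an alignment is *dirty* if it has positive cost with some column, possibly itself, and *clean* otherwise. By (W3), clean columns have type $\mathtt M$. An alignment of cost at most $k$ has at most $2k$ dirty columns.

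### 3.2 Scripts and the Canonical Alignment

A *script* is a string $S[1..K]$ over $\{\mathtt M,\mathtt D,\mathtt I\}$. For $a\in[0..K]$, let $\alpha_a$ and $\beta_a$ be the numbers of symbols $\mathtt I$ and $\mathtt D$, respectively, in $S[1..a]$. We only consider scripts with $n_A+\alpha_K=n_B+\beta_K$, and we denote this value by $N$. Define
$$\langle t\rangle_a=(t-\alpha_a,\;t-\beta_a)\qquad\text{and}\qquad s_a=\alpha_a-\beta_a .$$
We call $\langle t\rangle_a$ the column of *phase* $a$ at position $t$. It has the form $(i,i+s_a)$.

Any positions $0\le x_1<\dots<x_K<N$ define an alignment $\mathcal A(x)$. Its column at position $x_h$ is $\langle x_h\rangle_{h-1}$, with a component replaced by $\bot$ if the type $S[h]$ requires it. Its column at any other position $t$ is $\langle t\rangle_a$, where $a=|\{h:x_h<t\}|$. In all cases,

$$\text{the integer components of the column at position } t \text{ lie in } [t-K..t]. \tag{1}$$

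Every alignment equals $\mathcal A(x)$, where $S$ lists the types of its dirty columns and $x$ lists their positions.

**Definition 3.3 (Canonical alignment).** Take an optimal alignment with the fewest dirty columns, and let $S$ be its script. Among the optimal alignments whose dirty columns have script $S$, the *canonical* alignment $\mathcal A^*=\mathcal A(x^*)$ is the one with the lexicographically smallest vector $x^*$.

### 3.3 Threshold Formulas

A *threshold formula* has integer variables $z_c$ that range over intervals. It is a conjunction of clauses, each a disjunction of at most two literals of the form $\epsilon z_c\ge t$ with $\epsilon\in\{-1,+1\}$. Its *size* is the number of clauses plus the total length of the intervals.

**Lemma 3.4.** *Given a threshold formula of size $\mu$, one can decide in $O(\mu)$ time whether it has a solution and find one. If it has a solution, then for given $c,c',\epsilon,\epsilon'$ one can compute the following in $O(\mu\log\mu)$ time:*

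1. *a solution maximizing $\epsilon z_c$;*
2. *the values $g(t)=\max\{\epsilon'z_{c'} : z\text{ is a solution with }\epsilon z_c\ge t\}$ for all $t$ in the range of $\epsilon z_c$ for which this set is non-empty.*

*Proof.* Introduce a Boolean variable $[z_c\ge t]$ for each threshold, together with the implications $[z_c\ge t+1]\Rightarrow[z_c\ge t]$. This gives a 2-SAT instance, which can be solved in linear time [APT79]. Item 1 follows by binary search.

In a satisfiable 2-SAT instance, a set of literals extends to a solution if and only if no two complementary literals are reachable from it in the implication graph [EIS76]. This graph is closed under contraposition. Thus, two separately satisfiable literals are jointly satisfiable if and only if the negation of the second is not reachable from the first.

Let $g_0$ be the maximum of $\epsilon'z_{c'}$ over all solutions. Then $g(t)$ is the largest $t'\le g_0$ such that the negation of $\epsilon'z_{c'}\ge t'$ is not reachable from $\epsilon z_c\ge t$. The reachable set only grows with $t$, so one incremental graph search yields all values. ∎

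## 4 Configurations and Drafts

Fix a script $S$ of length $K\ge1$.

**Definition 4.1 (Configuration).** A *configuration* partitions $[1..K]$ into *groups* of consecutive indices. Each group is of one of two kinds.

- A *pinned* group is a single index with a specified position in $[0..N)$.
- A *loose* group $c$ has a non-empty interval $T_c\subseteq[0..N)$, called its *territory*, and an integer *scale* $\ell_c\ge4K$.

The pinned positions and the territories are pairwise disjoint and appear in the order of their groups.

The configuration is *correct* if $S$ is the canonical script, the pinned positions agree with $x^*$, and every loose group $c$ satisfies two conditions. First, $x^*_h\in T_c$ for all $h\in c$. Second, $\ell_c$ is the smallest power of two that is at least $\max(4K,\;x^*_{\max c}-x^*_{\min c})$.

For a loose group $c$, let $c^-=\min c-1$ and $c^+=\max c$ be the phases before and after it. Let $\delta_c=s_{c^+}-s_{c^-}$, so that $|\delta_c|\le K$.

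A position outside all territories is *settled*. The configuration determines how many indices precede a settled position and whether that position is pinned. Hence, it determines the column at that position.

**Definition 4.2 (Draft).** Let $z$ be a vector with $z_c\in T_c$ for each loose group $c$. The *draft* $\mathcal D(z)$ assigns columns to positions as follows:

- each settled position gets its column;
- a position $t\in T_c$ with $t<z_c-\ell_c$ gets $\langle t\rangle_{c^-}$;
- a position $t\in T_c$ with $t>z_c+\ell_c$ gets $\langle t\rangle_{c^+}$.

The remaining positions get no column. The vector $z$ is *feasible* if $w(e,e')=0$ for any two columns $e,e'$ of $\mathcal D(z)$, possibly equal, unless both are at pinned positions.

**Observation 4.3.** *In a correct configuration, the vector $z^*$ with $z^*_c=x^*_{\min c}$ is feasible.*

*Proof.* The draft $\mathcal D(z^*)$ agrees with $\mathcal A^*$ wherever it is defined, and it omits all dirty columns that are not pinned. ∎

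**Lemma 4.4.** *The feasible vectors are the solutions of a threshold formula of size $O(K^2(n+m))$, which can be built in $O(K^2(n+m)\log n)$ time.*

*Proof.* Each position has at most two potential columns. A potential column is either always present, or present exactly when one threshold literal holds. For every pair of potential columns that has positive cost and is not a pair of pinned columns, add a clause stating that one of them is absent.

By (W1) and (W2), such a pair involves a non-blank entry of $A$ or $B$. By (1), each vertex occurs in $O(K)$ potential columns. We can thus list all $O(K^2(n+m))$ relevant pairs and evaluate each by binary search in the sorted lists of entries. ∎

## 5 Periodicity Between Two Drafts

Let $u,v$ be feasible vectors. A position $t\in T_c$ is *clear* for $(u,v)$ if $[t-2K..t+2K]\subseteq T_c$ and both $|t-u_c|$ and $|t-v_c|$ exceed $\ell_c+2K$. The *drift* of a clear position $t$ is
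$$\begin{cases}\delta_c&\text{if }u_c<t<v_c,\\-\delta_c&\text{if }v_c<t<u_c,\\0&\text{otherwise.}\end{cases}$$
A column is *located at* $t$ if its integer components lie in $[t-K..t]$. It need not belong to either draft.

**Lemma 5.1 (Translation).** *Let $u,v$ be feasible, and let $e$ be a column located at a position that is clear for $(u,v)$ with drift $d$. Suppose that one of the following holds:*

- *(a) $e'$ is a column located at a position that is clear for $(u,v)$ with drift $d'$;*
- *(b) $e'$ is a column of both $\mathcal D(u)$ and $\mathcal D(v)$, and $d'=0$.*

*Then $w(e+d,\,e'+d')=w(e,e')$.*

*Proof.* Let $e=(i,j)$ be located at the clear position $t$. Throughout $[t-2K..t+2K]$, the draft $\mathcal D(u)$ uses a single phase $a$, and $\mathcal D(v)$ uses a single phase $b$. By the definition of drift, $d=s_a-s_b$.

If $i\ne\bot$, set $\hat\jmath=i+s_a$. Then
$$(i,\hat\jmath)=\langle i+\alpha_a\rangle_a\in\mathcal D(u),\qquad (i+d,\hat\jmath)=\langle i+\alpha_a-\beta_a+\beta_b\rangle_b\in\mathcal D(v). \tag{2}$$
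If $j\neq\bot$, set $\hat\imath=j-s_b$. Then
$$(\hat\imath,j)=\langle j+\beta_b\rangle_b\in\mathcal D(v),\qquad(\hat\imath,j+d)=\langle j+\beta_b-\alpha_b+\alpha_a\rangle_a\in\mathcal D(u). \tag{3}$$
The memberships hold because all four positions lie in $[t-2K..t+2K]$. In particular, none of these columns is pinned.

Write $e'=(i',j')$. In case (a), the same construction gives $\hat\jmath'$ and $\hat\imath'$ for the integer components of $e'$. In case (b) with $e'$ of type $\mathtt M$, the memberships (2) and (3) hold for $e'$ with $\hat\jmath'=j'$ and $\hat\imath'=i'$. In both situations, feasibility and (W1) yield
$$A[i,i']=B[\hat\jmath,\hat\jmath']=A[i+d,\,i'+d']\qquad\text{if }i,i'\ne\bot,$$
$$B[j,j']=A[\hat\imath,\hat\imath']=B[j+d,\,j'+d']\qquad\text{if }j,j'\ne\bot.$$
An entry with an index $\bot$ equals $\bot$ before and after the translation. Hence, the two costs are equal.

It remains to consider case (b) with $e'=(i',\bot)$; type $\mathtt I$ is symmetric. If $i=\bot$, both costs equal $w(\bot,\bot)$. Otherwise, they equal $w(A[i,i'],\bot)$ and $w(A[i+d,i'],\bot)$. These are the costs of $e'$ with the two columns in (2), so both are zero by feasibility. ∎

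## 6 Sliding the Canonical Alignment

Fix a correct configuration with $r\ge1$ loose groups. For each loose group $c$, choose feasible vectors $u^{c,-}$ and $u^{c,+}$ that minimize and maximize coordinate $c$, respectively. Let $U$ be the set of these at most $2r$ vectors. We say that a vector $z$ is *near* $z^*$ if $|z_c-z^*_c|\le4\ell_c$ holds for **at least one** loose group $c$.

Throughout this section, we assume that no member of $U$ is near $z^*$.

Let $L_c<z^*_c<R_c$ be the closest values of the form $u_c$, with $u\in U$, on the two sides of $z^*_c$. They exist because $z^*$ is feasible and $U$ contains the extremes. Define
$$\mathcal R=\{z\text{ feasible}: L_c+4\ell_c\le z_c\le R_c-4\ell_c\text{ for all }c\}.$$
By our assumption, $z^*\in\mathcal R$.

**Definition 6.1 (Quadrants).** A *quadrant* is a tuple $(c,\epsilon,c',\epsilon')$ of loose groups $c,c'$ and signs $\epsilon,\epsilon'$, where $\epsilon=\epsilon'$ if $c=c'$. It is *open* at $z$ if some $y\in\mathcal R$ satisfies
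$$\epsilon(y_c-z_c)>4\ell_c\qquad\text{and}\qquad\epsilon'(y_{c'}-z_{c'})>4\ell_{c'}.$$
Otherwise, it is *blocked* at $z$. A sign vector $\sigma\in\{-1,+1\}^r$ is *free* if, for all $c,c'$ (possibly equal), both $(c,\sigma_c,c',\sigma_{c'})$ and $(c,-\sigma_c,c',-\sigma_{c'})$ are open at $z^*$.

We shall prove that no sign vector is free. Define
$$C_c=[z^*_c-2\ell_c\,..\,z^*_c+2\ell_c]\qquad\text{and}\qquad I_c=[L_c+2\ell_c\,..\,R_c-2\ell_c],$$
so that $C_c\subseteq I_c\subseteq T_c$. We call the positions in $C_c$ *core*, those in $I_c\setminus C_c$ *middle*, and all others *outer*. The dirty columns of group $c$ lie in $[z^*_c..z^*_c+\ell_c]$.

Since $\ell_c\ge 4K$, we have $2\ell_c-K>\ell_c+2K$. This gives the first two facts below.

- **(F1)** For any $u,v\in U$, all positions within distance $K$ of $I_c$ are clear for $(u,v)$, and they all have the same drift. Indeed, no $c$-coordinate of a member of $U$ lies strictly between $L_c$ and $R_c$.
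- **(F2)** Let $u,v$ be feasible with $u_c<z^*_c-4\ell_c$ and $v_c>z^*_c+4\ell_c$. Then all positions within distance $K$ of $C_c$ are clear for $(u,v)$ with drift $\delta_c$, and clear for $(v,u)$ with drift $-\delta_c$.
- **(F3)** For every $z\in\mathcal R$, the draft $\mathcal D(z)$ agrees with $\mathcal A^*$ on all outer positions. Indeed, an outer position in $T_c$ is more than $2\ell_c$ away from both $z_c$ and $z^*_c$, and it lies on the same side of both.

**Lemma 6.2.** *If $\delta_c\ne0$ for some loose group $c$, then no sign vector is free.*

*Proof.* Suppose that $\sigma$ is free, and set $d_c=\sigma_c\delta_c$. The vector $-\sigma$ is also free, so we may assume that $d_c<0$ for the leftmost loose group with $\delta_c\ne0$.

Obtain $x'$ from $x^*$ by adding $d_c$ to all positions of each loose group $c$. The new positions stay within $C_c$, so $\mathcal A'=\mathcal A(x')$ is an alignment. Moreover, $x'$ is lexicographically smaller than $x^*$.

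Let $e_t$ and $f_t$ be the columns of $\mathcal A^*$ and $\mathcal A'$ at position $t$. Define $\pi(t)=t-d_c$ for $t\in C_c$, and $\pi(t)=t$ for all other positions. Then $f_t=e_{\pi(t)}+d_c$ for $t\in C_c$, and $f_t=e_t$ elsewhere. Furthermore, $t=x'_h$ if and only if $\pi(t)=x^*_h$.

**Claim 6.3.** *For all positions $t,t'$, we have $w(f_t,f_{t'})=w(e_{\pi(t)},e_{\pi(t')})$.*

*Proof.* This is trivial if neither position is core. We thus assume that $t\in C_c$ and consider three cases.

- **$t'\in C_{c'}$ is core.** Let $v\in\mathcal R$ witness that $(c,\sigma_c,c',\sigma_{c'})$ is open at $z^*$, and let $u\in\mathcal R$ witness the opposite quadrant. By (F2), the positions $\pi(t)$ and $\pi(t')$ are clear for $(u,v)$, with drifts $d_c$ and $d_{c'}$. The claim follows from Lemma 5.1(a).

- **$t'$ is outer.** Choose $u,v\in\mathcal R$ as in the previous case with $c'=c$. By (F3), both drafts contain $f_{t'}=e_{t'}$. The claim follows from Lemma 5.1(b).

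- **$t'\in I_{c'}\setminus C_{c'}$ is middle.** Let $(u,v)$ be $(u^{c,-},u^{c,+})$ if $\sigma_c=+1$, and the reversed pair otherwise. By (F2), the position $\pi(t)$ is clear with drift $d_c$. By (F1), all positions in $[t'-K..t'+K]$ are clear with a common drift $d'$, where $|d'|\le K$. The alignment $\mathcal A^*$ has no dirty column in that interval, so $f_{t'}=e_{t'}=e_{t'-d'}+d'$. Lemma 5.1(a) gives
$$w(f_t,f_{t'})=w(e_{\pi(t)},e_{t'-d'})=0.$$
We also have $w(e_{\pi(t)},e_{t'})=0$, because $e_{t'}$ is clean. ∎

By the claim, only pairs of columns at the positions $x'_h$ can have positive cost in $\mathcal A'$. Each such pair costs the same as the corresponding pair at the positions $x^*_h$ in $\mathcal A^*$. Hence, $\mathcal A'$ is optimal, and its dirty columns are exactly those at the positions $x'_h$. This contradicts the choice of $x^*$. ∎

**Lemma 6.4.** *If $\delta_c=0$ for every loose group $c$, then no sign vector is free.*

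*Proof.* Suppose that some sign vector is free. Since $s_{c^-}=s_{c^+}$, we have
$$\langle t\rangle_a=\langle t+\alpha_b-\alpha_a\rangle_b\qquad\text{for }a,b\in\{c^-,c^+\}.$$
Consequently, if $t\in T_c$ is clear for $(u,v)$, then $\mathcal D(u)$ contains both $\langle t\rangle_{c^-}$ and $\langle t\rangle_{c^+}$ at positions that are not pinned.

The first and the last column of $\mathcal A^*$ in $C_c$ both have the form $(i,i+s_{c^-})$. Hence, the columns in $C_c$ cover equally many vertices of $A$ and $B$. For every $c$, replace these columns by *new* columns $(i,i+s_{c^-})$ covering the same vertices. This yields an alignment $\mathcal A'$. Each new column of group $c$ equals $\langle t\rangle_{c^-}$ for some $t\in C_c$.

Every new column is clean in $\mathcal A'$, for two reasons.

- By (F1), the draft of any $u\in U$ contains all new columns and all middle columns. Thus, a new column has zero cost with each of them.
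- For each $c$, freeness provides $u,v\in\mathcal R$ that satisfy the assumption of (F2). The draft $\mathcal D(u)$ contains the new columns of group $c$ and, by (F3), all outer columns. Thus, these pairs also have zero cost.

All other pairs of columns of $\mathcal A'$ already occur in $\mathcal A^*$. Therefore, $\mathcal A'$ is optimal, and only pinned columns can be dirty in it. Since $r\ge1$, it has fewer dirty columns than $\mathcal A^*$, a contradiction. ∎

## 7 Localizing a Group

**Proposition 7.1.** *Given a configuration with at least one loose group, one can compute a list of $(2K)^{O(K)}$ vectors in $(2K)^{O(K)}(n+m)\log n$ time. If the configuration is correct, then some vector on the list is near $z^*$.*

*Proof.* Build the formula of Lemma 4.4. If it has no solution, return the empty list. Otherwise, compute $U$ using Lemma 3.4 and put its members on the list.

Next, try all ways of choosing, for each loose group $c$, two consecutive values $L_c<R_c$ of the set $\{u_c:u\in U\}$. There are at most $(2r)^r$ choices. Each defines a set $\mathcal R$ as in Section 6, described by a threshold formula. We skip the choice if $\mathcal R$ is empty.

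For each set $\mathcal P$ of at most $r+1$ quadrants, we look for a vector $z\in\mathcal R$ at which all quadrants of $\mathcal P$ are blocked. If one exists, we add one such vector to the list. There are at most $4r^2$ quadrants, so the list has the claimed length.

To find $z$, we express blocking by threshold clauses. For a quadrant $(c,\epsilon,c',\epsilon')$, compute the function $g$ of Lemma 3.4 for the formula describing $\mathcal R$. The quadrant is blocked at $z$ if and only if
$$\epsilon z_c\ge t-4\ell_c\quad\text{or}\quad\epsilon'z_{c'}\ge g(t)-4\ell_{c'}\qquad\text{for every }t\text{ at which }g\text{ is defined}. \tag{4}$$
Indeed, if (4) fails for some $t$, then a vector attaining $g(t)$ shows that the quadrant is open. Conversely, if $y$ shows that it is open, then (4) fails for $t=\epsilon y_c$. Thus, each set $\mathcal P$ requires solving one threshold formula of size $O(K^2(n+m))$. The time bound follows.

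It remains to prove the guarantee. Suppose that the configuration is correct and no member of $U$ is near $z^*$. Consider the choice of $L_c,R_c$ made in Section 6. With each quadrant $(c,\epsilon,c',\epsilon')$ blocked at $z^*$, associate the equation
$$\sigma_c\sigma_{c'}=-\epsilon\epsilon'.$$
A sign vector is free if and only if it satisfies all these equations. By Lemmas 6.2 and 6.4, the system has no solution. It is a linear system over $\mathbb F_2$ in $r$ unknowns, so some subsystem of at most $r+1$ equations has no solution either. Let $\mathcal P$ be the corresponding set of quadrants. All of them are blocked at $z^*\in\mathcal R$, so the algorithm lists some $z\in\mathcal R$ at which they are all blocked.

We claim that $z$ is near $z^*$. Otherwise, $|z_c-z^*_c|>4\ell_c$ for every $c$. Let $\sigma_c$ be the sign of $z_c-z^*_c$. The vector $\sigma$ violates the equation of some quadrant $(c,\epsilon,c',\epsilon')\in\mathcal P$, which leaves two possibilities.

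- If $(\sigma_c,\sigma_{c'})=(\epsilon,\epsilon')$, then $z$ shows that the quadrant is open at $z^*$.
- If $(\sigma_c,\sigma_{c'})=(-\epsilon,-\epsilon')$, then $z^*$ shows that the quadrant is open at $z$.

Both are contradictions. ∎

## 8 Main Algorithm

### 8.1 Refining a Configuration

**Lemma 8.1.** *Given a configuration, a loose group $c$, and an integer $y$, one can list $O(K^2\log^2 n)$ configurations, each obtained by pinning $c$ or by splitting it into two loose groups. If the given configuration is correct and $|y-z^*_c|\le4\ell_c$, then one of the listed configurations is correct.*

*Proof.* Suppose first that $c$ is a single index. In a correct configuration, we then have $\ell_c<8K$; if this fails, we list nothing. We pin $c$ to each of the $O(K)$ positions in $T_c\cap[y-4\ell_c..y+4\ell_c]$.

Otherwise, let $\gamma=\max(1,\lfloor\ell_c/(8K)\rfloor)$. Try every $h$ with $h,h+1\in c$, and every multiple $t$ of $\gamma$ in $[y-4\ell_c..y+5\ell_c]$. There are $O(K)$ such multiples. Split the group after $h$, and split its territory just before $t$, discarding choices that leave a territory empty. For the two new groups, try all $O(\log^2 n)$ pairs of scales.

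For correctness, it suffices that $x^*_h<t\le x^*_{h+1}$ for some tried pair $(h,t)$. All positions of the group lie in $[y-4\ell_c..y+5\ell_c]$, so this is immediate if $\gamma=1$. If $\gamma>1$, then $\ell_c/2\ge4K$, and the minimality of $\ell_c$ gives $x^*_{\max c}-x^*_{\min c}>\ell_c/2$. Hence, some gap satisfies $x^*_{h+1}-x^*_h>\ell_c/(2K)\ge\gamma$, and this gap contains a multiple of $\gamma$. ∎

### 8.2 The Search

**Algorithm 1:** $\mathsf{EditDistance}(A,B,w,k)$

1. If $n_A=n_B$, evaluate the alignment that pairs each vertex $i$ of $A$ with vertex $i$ of $B$.
2. For each script of length $K\in[1..\min(2k,n)]$ and each possible scale, call $\mathsf{Search}$ on the configuration that has the single loose group $[1..K]$ with territory $[0..N)$.
3. Return the smallest cost evaluated if it is at most $k$, and $\infty$ otherwise.

**Procedure** $\mathsf{Search}(\mathcal C)$

1. If all groups of $\mathcal C$ are pinned, evaluate the alignment they define and return.
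2. Compute the list of Proposition 7.1.
3. For each vector $z$ on the list and each loose group $c$, apply Lemma 8.1 with $y=z_c$, and call $\mathsf{Search}$ on every resulting configuration.

*Proof of Theorem 1.1.* Every evaluated value is the cost of an alignment, so the algorithm never underestimates the distance.

Suppose that $\mathsf{ed}^w(A,B)\le k$. If $\mathcal A^*$ has no dirty columns, the first line evaluates it. Otherwise, its script has length at most $\min(2k,n)$, so one of the initial configurations is correct. By Proposition 7.1 and Lemma 8.1, every call on a correct configuration with a loose group makes a recursive call on a correct configuration.

Each recursive call splits or pins a group. There are at most $K-1$ splits and $K$ pinnings on any branch, so the recursion depth is at most $2K-1$. The algorithm therefore reaches a correct configuration with all groups pinned, and it evaluates $\mathcal A^*$.

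There are $2^{O(k)}\log n$ initial configurations. Each call makes $k^{O(k)}\log^2 n$ recursive calls, so there are $k^{O(k^2)}\log^{O(k)}n$ calls in total. An alignment can be evaluated in $O((n+m)\log n)$ time by scanning the non-blank entries. Together with Proposition 7.1, this gives the first bound of the theorem. The second follows because $bk\log\log n\le b^2k^2+(\log\log n)^2$ for every constant $b$. ∎

*Proof of Corollary 1.2.* Use disjoint sets of labels for vertices and arcs. Set $w(a,b)=\infty$ for distinct $a,b\in\Sigma$. Set $w(a,\bot)=w(\bot,a)$ to $1$ for vertex labels $a$ and to $0$ otherwise. Then $\mathsf{ed}^w(A,B)$ is the minimum number of vertex deletions that make the two ordered graphs identical, which is the first problem.

For the second problem, represent each permutation by its entries in order, with an arc for every inversion.

For the third problem, represent each array by its rows followed by its columns, using one vertex label for rows and another for columns. Join each row to each column by an arc labeled with the corresponding entry. ∎

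## 9 Conclusion

We have shown that the edit distance of ordered graphs, and LAPCS with arbitrary arcs in particular, is fixed-parameter tractable with respect to the distance.

Our bound does not improve on the algorithms for the special cases: nested arcs admit a single-exponential dependence on $k$ [AGGN04], and one-sided deletions admit a linear dependence on the input size [MS10]. It would be interesting to obtain both in general. We also do not know whether the problem has a polynomial kernel, as tree edit distance does [DGH+23]. Finally, our use of 2-SAT relies on arcs having two endpoints, and ordered hypergraphs remain open.
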